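# A short proof of the degree estimate for the bound of an Ore polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Torrecillas, Lobillo and Navarro proved that if an Ore extension of a skew field is free of rank $r$ over its center, then every nonzero polynomial $f$ with central bound $f^*$ satisfies $\deg f^*\le\sqrt r\,\deg f$. We give a half-page proof that uses only Euclidean division and the dimension of a vector space. It needs neither freeness nor centrality of the bound. We also give short proofs of the correctness of their algorithms for computing $f^*$, their irreducibility test and their splitting step.

## 1. The theorem and its earlier proofs

Let $D$ be a skew field, $\sigma$ an automorphism of $D$, and $\delta$ a $\sigma$-derivation. Let $R=D[X;\sigma,\delta]$ be the ring of polynomials $\sum a_iX^i$ with the rule $Xa=\sigma(a)X+\delta(a)$, and let $C$ be its center. Degrees add under multiplication, and $R$ has Euclidean division [8]. Hence $R$ is a domain, every left ideal is principal, and
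$$\dim_D R/Rf=\deg f\qquad(f\neq0).$$

A *bound* of $f$ is a generator $f^*$ of the largest two-sided ideal contained in $Rf$:
$$Rf^*=\{a\in R: aR\subseteq Rf\}=\operatorname{Ann}_R(R/Rf).$$
It is unique up to a nonzero left factor in $D$.

**Theorem 1.** *Suppose that $R=Cc_1+\dots+Cc_r$. Then every nonzero $f\in R$ has a nonzero bound, and*
$$\deg f^*\le\sqrt r\,\deg f .$$

For $R$ free over $C$ and $f^*\in C$, this is Theorem 2.9 of Gómez-Torrecillas, Lobillo and Navarro [2]. It is the main structural result of that paper, on which its complexity analysis and irreducibility test rest. Corollary 2.12 of [2] removes the condition $f^*\in C$ for $D[X;\sigma]$.

I know of two earlier approaches.

**Structure theory [2].** For irreducible $f$, one first proves that $C/Cf^*$ is a field. This uses descent of the Noetherian property from $R$ to $C$ and a theorem on integral extensions. Wedderburn–Artin theory then gives $R/Rf^*\cong(R/Rf)^m$ with $m^2\le r$. Next, the case where $R/Rf$ is indecomposable is handled by two theorems of Jacobson on bounded modules [3, Ch. 3, Theorems 13 and 21]. The general case follows by induction on a Krull–Schmidt decomposition.

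**Reduced norms.** One shows that the reduced norm $N(f)$ is a central multiple of $f$ of degree $\sqrt r\deg f$. See Jacobson [5, §§1.6–1.7], Caruso and Le Borgne [1], and Pumplün and Thompson [7], who point out that this recovers the estimate. When $D$ is commutative and $\delta=0$, this comes down to a short argument with a characteristic polynomial (compare [6, §3.2]). For a skew field $D$, the argument in [7] needs:

- the explicit description of $C$;
- the central simple algebra of fractions of $R$, and a maximal subfield of $D$;
- the integrality of $N(f)$ and of $N(f)f^{-1}$;
- a degree computation for a block determinant.

Automorphisms and derivations are treated separately there.

**What is new.** The contribution of this note is the proof, which uses none of the machinery above and treats all $D,\sigma,\delta$ at once. It rests on two changes.

1. We count dimensions only over $D$ and over the endomorphism ring of $R/Rf$. Nothing then has to be known about $C$ or its quotients, and $f^*$ need not be central.
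2. With centrality out of the way, we can induct on an arbitrary factorization $f=gh$. A one-line inclusion of ideals then replaces both the indecomposable case and Krull–Schmidt.

The tools themselves are classical. Inclusion (1) below belongs to the elementary theory of bounded elements (see [3, Ch. 3] for that theory). The device of lengthening a generating tuple comes from the usual proof of Jacobson's density theorem [4]. Both are proved here in full.

## 2. Proof of Theorem 1

For any $g,h\in R$, the two-sided ideal $(Rg^*)(Rh^*)$ satisfies
$$(Rg^*)(Rh^*)\subseteq (Rg^*)Rh=Rg^*h\subseteq Rgh .$$
Therefore
$$g^*h^*\in R\,(gh)^*. \tag{1}$$
So if the theorem holds for $g$ and $h$, then $(gh)^*\ne0$ and
$$\deg (gh)^*\le\deg g^*+\deg h^*\le\sqrt r\,\deg(gh).$$
The theorem is trivial for constants. By induction on the degree, we may thus assume that $f$ is irreducible.

Since left ideals are principal, $M=R/Rf$ is then a simple module. A nonzero endomorphism of $M$ has kernel $0$ and image $M$, so $E=\operatorname{End}_R(M)$ is a skew field. Thus $M$ is a left vector space over $E$, and the elements of $C$ act on $M$ as scalars from $E$.

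**Step 1. If $v=(v_1,\dots,v_m)$ satisfies $Rv=M^m$, then $m^2\le r$.**

The entries $v_i$ are linearly independent over $E$. Indeed, suppose $\sum e_iv_i=0$ with $e_i\in E$. Given $j$ and $w\in M$, choose $a\in R$ with $av_j=w$ and $av_i=0$ for $i\ne j$. Applying $a$ to the relation gives $e_jw=0$. As $w$ was arbitrary, $e_j=0$.

On the other hand, $M^m=Rv=\sum_k Cc_kv$ is spanned over $E$ by the $r$ vectors $c_kv$. Hence
$$m^2\le m\dim_EM=\dim_EM^m\le r. \tag{2}$$

**Step 2. For the longest such $v$, we have $R/Rf^*\cong M^m$.**

A longest $v$ exists, because $M$ is cyclic and Step 1 bounds $m$. Let $L=\{a\in R:av=0\}$. This left ideal contains $\operatorname{Ann}_RM$.

Suppose $Lw\ne0$ for some $w\in M$. Then $Lw=M$, since $M$ is simple. The module $R(v,w)$ therefore contains $L(v,w)=0\times M$. It also projects onto $Rv=M^m$, so it equals $M^{m+1}$. This contradicts the maximality of $m$.

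Thus $L=\operatorname{Ann}_RM=Rf^*$, and $R/Rf^*\cong Rv=M^m$.

Comparing dimensions over $D$ now gives $f^*\neq0$ and
$$\deg f^*=m\deg f\le\sqrt r\,\deg f.\qquad\blacksquare$$

## 3. The algorithms and applications

The proof of Theorem 1 is complete. This section shows that the accompanying results of [2] on computing and using $f^*$ also need no structure theory.

### Computing the bound

For a left ideal $L$ and a nonzero $d\in R$, put $(L:d)=\{a\in R:ad\in L\}$. The extended Euclidean algorithm computes least common left multiples, that is, generators of intersections of left ideals [8]. It also computes $(Rg:d)$: if $Rg\cap Rd=Rud$, then cancelling $d$ gives $(Rg:d)=Ru$.

The following are the two algorithms of [2, Proposition 2.4 and Theorem 2.6]. All generators are taken to be nonzero.

**Theorem 2.** *Let $f\in R$ be nonzero.*

*(a) If $R=Cc_1+\dots+Cc_r$, then $Rf^*=\bigcap_k(Rf:c_k)$.*

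*(b) Suppose that $d_1,\dots,d_s$ generate $R$ as a $C$-algebra and that $f^*\neq0$. Start with $g=f$. While $gd_i\notin Rg$ for some $i$, replace $g$ by a generator of $Rg\cap(Rg:d_i)$. This process stops after at most $\deg f^*-\deg f$ replacements, and then $Rg=Rf^*$.*

*Proof.* (a) Since $aR=\sum_k Cac_k$, we have $aR\subseteq Rf$ exactly when every $ac_k$ lies in $Rf$.

(b) The inclusions $Rf^*\subseteq Rg\subseteq Rf$ are preserved by each replacement, because $Rf^*d_i\subseteq Rf^*$. Each replacement removes the old $g$ from the left ideal, so it raises $\deg g$. This degree never exceeds $\deg f^*$, which bounds the number of replacements.

At the end, $Rg$ is stable under right multiplication by $C$ and by every $d_i$. It is therefore a two-sided ideal inside $Rf$, so $Rg\subseteq Rf^*$. $\blacksquare$

Under the hypothesis of Theorem 1, there are thus at most $(\sqrt r-1)\deg f$ replacements.

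### The irreducibility test

In [2, Proposition 4.1], the following test is extracted from the original proof of the degree estimate. The new proof yields it too.

**Corollary 3.** *In the setting of Theorem 1, suppose that $Rf^*$ is a maximal two-sided ideal and that $\deg f^*=\sqrt r\deg f$. Then $f$ is irreducible and $\operatorname{End}_R(R/Rf)$ is commutative.*

*Proof.* Since $Rf^*\ne R$, the polynomial $f$ is not constant. Let $p$ be an irreducible right factor of $f$. Then $Rf^*\subseteq Rp^*\neq R$, so $Rp^*=Rf^*$. By Theorem 1,
$$\sqrt r\deg f=\deg p^*\le\sqrt r\deg p .$$
Hence $\deg p=\deg f$, and $f$ is irreducible.

In the notation of Step 2 we now have $m^2=r$. By (2), the spanning vectors $c_1v,\dots,c_rv$ form an $E$-basis of $M^m$. Given $e\in E$, use $M^m=Rv$ to write $e(c_1v)=\sum_k z_kc_kv$ with $z_k\in C$. Comparing coefficients shows that $e$ is multiplication by $z_1$. So $E$ is commutative. $\blacksquare$

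### Splitting $f$ along its bound

The rough factorization of [2, Propositions 5.1 and 5.2] is obtained by repeating the following step.

**Proposition 4.** *Suppose that $0\ne f^*=\alpha\pi$, where $R\alpha=\alpha R$ and $R\pi=\pi R$. Write $Rf+R\pi=Rh$ and $f=gh$. Then $\alpha$ is a bound of $g$, and $\pi$ is a bound of $h$.*

*Proof.* The two-sided ideal $R\pi$ lies in $Rh$, so $\pi\in Rh^*$. Also
$$\alpha h\in Rf+R\alpha\pi=Rf=Rgh.$$
Cancelling $h$ gives $R\alpha\subseteq Rg$, so $\alpha\in Rg^*$. Thus $g^*$ and $h^*$ are nonzero, with $\deg g^*\le\deg\alpha$ and $\deg h^*\le\deg\pi$.

By (1), $\deg g^*+\deg h^*\ge\deg f^*=\deg\alpha+\deg\pi$. Both inequalities are therefore equalities, so $Rg^*=R\alpha$ and $Rh^*=R\pi$. $\blacksquare$
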